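\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\e}{\varepsilon}
\newcommand{\T}{\mathbb T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\fa}{\mathfrak a}

\begin{document}
\title{The Camassa--Holm equation as an exact limit equation for Rossby waves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent 2020 MSC, Primary: 35Q35, 35Q86, 76U65; Secondary: 35B25, 37K10.

\begin{abstract}
We prove that the Camassa--Holm equation, with no small parameter left in it, is a singular limit of the quasi-geostrophic equation in a $\beta$-plane channel of constant depth. It governs a nearly stationary long Rossby wave coupled to a thin layer of potential vorticity along one wall. Every periodic strong solution, up to any time before wave breaking, is a limit of smooth quasi-geostrophic flows, and so are the peakons. The BBM, KdV and Degasperis--Procesi equations follow as further approximations, with error bounds.
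\end{abstract}

\section{Introduction}

In this paper we give a rigorous derivation of the Camassa--Holm (CH) equation \cite{CH},
\begin{equation}\label{CH}
\eta_T-\eta_{XXT}+\kappa\eta_X+3\eta\eta_X-2\eta_X\eta_{XX}-\eta\eta_{XXX}=0,
\end{equation}
as a model for Rossby waves. We start from the nonlinear quasi-geostrophic equation and identify a regime in which all the terms of \eqref{CH} appear at leading order. The constant $\kappa$ is arbitrary and may be zero, and the size of $\eta$ is not restricted.

Rossby waves are the slow, large-scale motions of the ocean and atmosphere that arise from the variation of the Coriolis parameter with latitude. Formal derivations of the KdV equation for long Rossby waves are classical \cite{Boyd,Red}, and the role of meridional confinement in them is examined in \cite{GP}. Henry and Ivanov \cite{HI} obtained the BBM, KdV and Degasperis--Procesi (DP) equations by adding a quadratic term, with an undetermined coefficient, to the linear Rossby wave equation and rearranging terms of higher order. They observed that the dispersion law $\kappa k/(1+k^2)$ of the DP and CH equations has the Rossby form, and they suggested that CH might also model Rossby waves. Their derivation is formal, and that suggestion was left open.

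For gravity waves, the CH and DP equations were derived formally in \cite{CH,DGH,Joh} and justified by Constantin and Lannes \cite{CL}. A version with the Coriolis force is treated in \cite{CGL}. In these works the terms $\eta_X\eta_{XX}$ and $\eta\eta_{XXX}$ carry small coefficients. Bhatt and Mikhailov \cite{BM} showed that the rescaling which removes these coefficients makes the neglected terms as large as the retained ones. They went on to assert that CH cannot represent a long-wave asymptotic in hydrodynamics, and that peakons are irrelevant to long-wave theory. Our results do not affect their computation for water waves, but they give a counterexample to the general assertion. To our knowledge, the full equation \eqref{CH} has not previously been obtained as a limit of quasi-geostrophic flows.

The mechanism has two precedents. Resonance between a long wave and a vorticity wave at a boundary was studied formally by Voronovich, Pelinovsky and Shrira \cite{VPS} for internal waves, where it leads to a different system. Gallou\"et and Vialard \cite{GV} lifted solutions of CH to planar velocity fields that are linear in the radial variable and solve an Euler equation with the singular density $r^{-4}$. A similar linear velocity field appears in our wall layer, but here it is generated by the ordinary quasi-geostrophic dynamics.

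In Section \ref{SecPre} we introduce the governing equations and the basic current. In Section \ref{SecCH} we derive \eqref{CH}, state the main results, and construct approximate solutions of arbitrary order. In Section \ref{SecJust} we estimate the error. For this we use a time-dependent version of Arnold's stability functional \cite{Arn}, a device applied to thin channels by Grenier \cite{Gre} and Brenier \cite{Bre}. Two difficulties are particular to our problem: the functional is nearly degenerate because of the resonance, and the potential vorticity gradient takes both signs. In Section \ref{SecOther} we justify the three equations proposed in \cite{HI} within the same regime.

\section{Preliminaries}\label{SecPre}
\subsection{Governing equations}

We consider a zonally periodic channel $0<y<1$ with a flat bed. A bar denotes the zonal mean, and $\tilde f=f-\bar f$. The quasi-geostrophic equation and its boundary conditions are \cite{Ped}
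\begin{equation}\label{QG}
\begin{gathered}
q_t+\psi_xq_y-\psi_yq_x=0,\qquad q=\Delta\psi-F\psi+\beta y,\\
\psi_x=0,\qquad \partial_t\bar\psi_y=0\qquad\text{on } y=0,1 .
\end{gathered}
\end{equation}
Here $q$ is the potential vorticity, and the stream function $\psi$ is proportional to the surface elevation. The constants $\beta>0$ and $F=L_D^{-2}>0$ are fixed, $L_D$ being the deformation radius. The boundary conditions express impermeability and conservation of circulation. Linearising about the state of rest gives the Rossby wave equation used in \cite{HI}.

Given $q$ and the two circulations, $\tilde\psi$ solves a Dirichlet problem and $\bar\psi$ a Neumann problem for $F-\Delta$. Smooth initial data give unique global smooth solutions, by the classical argument for the two-dimensional Euler equations \cite{Kato}.

\subsection{Rossby waves on a zonal current}

Fix $y_0\in(0,1)$ and a smooth function $\lambda\ge0$ on $\mathbb R$ which vanishes for $y\le y_0$, such that the lowest Dirichlet eigenvalue of
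\[
\cL=-\partial_y^2+F-\lambda(y)
\]
on $(0,1)$ is zero. Any such profile which is not identically zero on $(y_0,1)$ meets the eigenvalue condition after multiplication by a suitable constant. Let $\Phi>0$ be the eigenfunction with $\Phi'(0)=1$. For a small parameter $\e>0$ put
\[
I=\int_0^1\Phi^2dy,\qquad \gamma=I\Big/\int_0^1\lambda\Phi^2dy,\qquad \lambda_\e=(1-\gamma\e^4)\lambda .
\]
The basic current $U=U_\e(y)$ is defined by
\begin{equation}\label{U}
U''=\beta+(F-\lambda_\e)U,\qquad U(0)=U'(0)=0 .
\end{equation}
Its stream function is $\Psi=-\int_0^yU$, and its potential vorticity $Q=\Psi''-F\Psi+\beta y$ satisfies
\[
Q'=\lambda_\e U,\qquad Q=0\quad\text{for }y\le y_0 .
\]

The current is eastward. Indeed, for $\e=0$ we have $\Phi U_0'-\Phi'U_0=\beta\int_0^y\Phi$. Hence $U_0/\Phi$ increases from zero on $(0,1)$, and $U_0(1)>0$. By continuity, $U_\e$ has a positive lower bound on a neighbourhood of $[y_0/4,1]$, uniformly for small $\e$.

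Linear waves $f(y)e^{ik(x-ct)}$ on this current satisfy
\[
(U-c)\big(f''-(k^2+F)f\big)+Q'f=0 .
\]
For $\e=0$ the function $\Phi$ is a solution with $k=c=0$. Thus $\Phi$ is the gravest long Rossby mode, held stationary by the current, and $\e^4$ measures the detuning from this state.

\subsection{The Camassa--Holm equation}

We consider \eqref{CH} on $\T=\mathbb R/L\mathbb Z$, where $L>0$ is arbitrary. The mean $\bar\eta$ is conserved. Two equivalent forms of the equation are
\begin{gather}
M_T+\eta M_X+2\eta_XM=0,\qquad M=\eta-\eta_{XX}+\kappa/2,\label{CHm}\\
\eta_T+\eta\eta_X+\partial_X(1-\partial_X^2)^{-1}\big(\kappa\eta+\eta^2+\tfrac12\eta_X^2\big)=0.\label{CHn}
\end{gather}
We call $M$ the momentum. If $\alpha_T+\eta\alpha_X=0$ and $\alpha(X,0)=X$, then $\alpha_X>0$ and
\begin{equation}\label{alpha}
M=\alpha_X^2\,M_0(\alpha),\qquad M_0=M|_{T=0}.
\end{equation}
We use the following known facts \cite{CE,CM,Dan,Mis}. They are usually stated for $\kappa=0$, to which one reduces by passing to $\eta(X-\kappa T/2,T)+\kappa/2$.
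\begin{itemize}
\item[(F1)] The equation is locally well posed in $H^s(\T)$ for $s>3/2$. If a solution exists on $[0,T_0]$, then so do the solutions with nearby data, and they depend continuously on the data in $C([0,T_0];H^s)$. A smooth solution persists as long as $\eta_X$ stays bounded.
\item[(F2)] If $M_0$ is a Radon measure of one sign, then \eqref{CHn} has a unique global weak solution whose momentum is bounded, as a measure, on bounded time intervals.
\end{itemize}

\section{The resonant model: the Camassa--Holm equation}\label{SecCH}
\subsection{Scaling and formal derivation}

We introduce the variables
\begin{equation}\label{scale}
X=\e^2x\in\T,\qquad T=\e^7t,\qquad Y=y/\e^3,\qquad \psi=\Psi+\e^5\varphi,\qquad q=\e^5\omega .
\end{equation}
Let $\Omega=\T\times(0,1)$, $\{f,h\}=f_Xh_y-f_yh_X$ and $\cA=-\e^4\partial_X^2-\partial_y^2+F$. Then \eqref{QG} becomes
\begin{subequations}\label{S}
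\begin{gather}
\omega_T+\e^{-5}U\omega_X+\{\varphi,\omega\}=0,\label{S1}\\
\cA\varphi=\e^{-5}Q-\omega,\qquad \varphi_X=0,\quad \bar\varphi_y=-\bar\eta\,\Phi'\quad\text{on }y=0,1.\label{S2}
\end{gather}
\end{subequations}
The constant $\bar\eta$ fixes the circulations, and will be the mean of the CH solution.

We first describe the mechanism formally. Add to $\omega$ a thin layer $I\e^{-2}\theta(X,Y,T)$ along the wall $y=0$. Away from the wall the flow is almost steady, so the wave contributes about $-\lambda_\e\tilde\varphi$ to $\tilde\omega$. Therefore
\[
\cL\tilde\varphi+\e^4(\gamma\lambda-\partial_X^2)\tilde\varphi\approx-I\e^{-2}\tilde\theta .
\]
The response is dominated by the resonant mode, $\varphi\approx-\eta(X,T)\Phi(y)$. We multiply by $\Phi$, integrate in $y$, and use $\Phi\approx\e^3Y$ in the layer. This shows that $\eta-\eta_{XX}$ differs by a constant from the first moment
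\[
M=\int_0^\infty Y\theta\,dY .
\]
In the layer $\varphi\approx-\eta y$ and $\e^{-5}U=O(\e)$, so that
\[
\theta_T+\eta\theta_X-\eta_XY\theta_Y\approx0 .
\]
The first moment of this equation is \eqref{CHm}. The CH momentum is thus the first moment of the potential vorticity in the layer, and $\eta$ is the velocity along the wall.

\subsection{Main results}

Fix a smooth nonincreasing function $g$ on $\mathbb R$ with $g>0$ on $(-\infty,1)$ and $g=0$ on $[1,\infty)$. Put
\[
\Gamma(f)=\int_0^\infty Yg(Y+f)\,dY .
\]
Then $\Gamma$ vanishes on $[1,\infty)$ and maps $(-\infty,1)$ diffeomorphically onto $(0,\infty)$. We call $M_0$ \emph{admissible} if
\begin{equation}\label{adm}
M_0=\Gamma(f_+)-\Gamma(f_-),\qquad f_\pm\in C^\infty(\T),\qquad \{f_+\le1\}\cap\{f_-\le1\}=\emptyset .
\end{equation}
Every smooth function without zeros is admissible. For example, if $M_0>0$ we take $f_+=\Gamma^{-1}(M_0)$ and $f_-=2$.

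Admissible functions are also dense in $L^2(\T)$. To see this it is enough to approximate step functions. On a step of height $\pm c$, with $c>0$, let $f_\mp=2$, and let $f_\pm=\Gamma^{-1}(c)$ except near the ends of the step, where $f_\pm$ rises monotonically to $2$.

\begin{theorem}\label{Th1}
Let $\kappa\in\mathbb R$, and let $\eta$ be a smooth solution of \eqref{CH} on $\T\times[0,T_0]$ whose initial momentum is admissible. There exist constants $n,C,\e_0>0$ and, for $0<\e<\e_0$, smooth initial states
\[
\omega_0^\e=\e^{-5}Q(y-\e^5z^\e)+I\e^{-2}\big(g(Y+f_+)-g(Y+f_-)\big),\qquad z^\e=-\frac{\eta(X,0)\Phi}{U}+O(\e),
\]
with the first term taken to be zero for $y\le y_0/2$, which have the following property. Every smooth solution of \eqref{S} with $\|\omega(0)-\omega_0^\e\|_{L^\infty}\le\e^n$ satisfies
\begin{equation}\label{main}
\sup_{0\le T\le T_0}\|\varphi+\eta\Phi\|_{C^1(\overline\Omega)}\le C\e .
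\end{equation}
\end{theorem}

In the original variables, \eqref{main} gives
\[
\psi=\Psi(y)-\e^5\eta(\e^2x,\e^7t)\Phi(y)+O(\e^6)\qquad\text{for } 0\le t\le T_0\e^{-7}.
\]
If no rate is required, the admissibility and smoothness assumptions can be removed.

\begin{theorem}\label{Th2}
Let $\kappa\in\mathbb R$ and $T_0>0$. In each of the following cases there are smooth solutions $\psi=\Psi+\e^5\varphi^\e$ of \eqref{QG} such that $\varphi^\e\to-\eta\Phi$ as $\e\to0$.
\begin{itemize}
\item[(a)] $\eta\in C([0,T_0];H^s(\T))$, $s>3/2$, is any solution of \eqref{CHn}. The convergence holds in $C([0,T_0];C^1(\overline\Omega))$.
\item[(b)] $\eta$ is the weak solution of \eqref{CHn} whose initial momentum is a given nonzero Radon measure of one sign. The convergence holds in $C([0,T_0];W^{1,p}(\Omega))$ for every $p<\infty$, and in particular uniformly.
\end{itemize}
\end{theorem}

Case (b), with $\kappa=0$, contains the periodic peakon
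\[
\eta=c\,\frac{\cosh(X-cT-L/2)}{\cosh(L/2)},\qquad 0\le X-cT\le L,
\]
and all multipeakons with amplitudes of one sign.

Case (a) contains the breaking waves of \cite{CE}, which stay bounded while their slope becomes unbounded at a finite time $T_*$. Consequently there are quasi-geostrophic flows for which $\varphi$ and the initial slope $\varphi_X|_{T=0}$ obey fixed bounds, while $|\varphi_X|$ exceeds any prescribed value before the time $T_*$. Each of these flows is smooth, and the singularity appears only in the limit.

\subsection{Approximate solutions of arbitrary order}

Let $\eta$ be as in Theorem \ref{Th1}. We describe the potential vorticity by three transported labels $b_j$, $j\in\{0,+,-\}$, through the functions
\[
G_0=\e^{-5}Q,\qquad G_\pm=\pm I\e^{-2}g .
\]
Put $b_\pm^{(0)}=Y/\alpha_X+f_\pm(\alpha)$, and choose $Y_*>1$ such that $b^{(0)}_\pm\ge4$ for $Y\ge Y_*-1$.

The constants implied by $\lesssim$ and $O(\cdot)$ are independent of $\e$, but may depend on the order $n$ of the approximation. The letter $d$ denotes exponents which are \emph{independent of $n$} and may change from line to line. By rescaling $X$, the usual $W^{l,p}$ elliptic estimates for \eqref{S2}, with fixed $l$ and $2\le p<\infty$, hold with constants $O(\e^{-d})$.

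\begin{proposition}\label{Prop}
For every $n$ and all small $\e$ there are smooth functions $\varphi^a,b_0,b_+,b_-$ on $\overline\Omega\times[0,T_0]$ such that $\varphi^a$ and $\omega^a=\sum_jG_j(b_j)$ satisfy \eqref{S2} exactly, and $\omega^a(0)$ has the form stated in Theorem \ref{Th1}. With
\[
u=\e^{-5}U-\varphi^a_y,\qquad v=\varphi^a_X,\qquad D=\partial_T+u\partial_X+v\partial_y,
\]
the following statements hold uniformly in $T$.
\begin{itemize}
\item[(i)] $\|Db_j\|_{C^1}\lesssim\e^n$ and $\|\varphi^a+\eta\Phi\|_{C^1}\lesssim\e$. The derivatives of $b_j$ and $\varphi^a$ of order at most three are $O(\e^{-d})$.
\item[(ii)] On $\Omega_0=\{b_0\ge y_0\}$ we have $b_0=y+O(\e^5)$ and $u=\e^{-5}U+O(1)$, in $C^1$ with respect to $(X,y,T)$.
\item[(iii)] The sets $\Omega_\pm=\{b_\pm\le1\}$ lie in $\{Y\le Y_*\}$. On them $b_\pm=b_\pm^{(0)}+O(\e)$ and $u=\eta+O(\e)$, in $C^1$ with respect to $(X,Y,T)$.
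\end{itemize}
\end{proposition}

\begin{proof}
\emph{Step 1: the equations.} We look for formal power series in $\e$, with smooth coefficients, of the form
\[
\varphi=\varphi^o(X,y,T)+\e^4\varphi^i(X,Y,T),\qquad b_0=y-\e^5z(X,y,T),\qquad b_\pm=b_\pm(X,Y,T).
\]
Here $z$ is defined for $y_0/4\le y\le1$, and $\varphi^i$ vanishes for $Y\ge Y_*-1$. Put $\theta=g(b_+)-g(b_-)$. Then \eqref{S2} holds if
\begin{gather}
\varphi^i_{YY}=I\theta+\e^6(F-\e^4\partial_X^2)\varphi^i,\label{in}\\
\cA\varphi^o=\e^{-5}\big(Q(y)-Q(y-\e^5z)\big)=\lambda_\e Uz+\e^5R_1,\label{out}
\end{gather}
together with
\begin{equation}\label{bc}
\begin{aligned}
\tilde\varphi^o|_{y=0}&=-\e^4\tilde\varphi^i|_{Y=0},&\qquad \tilde\varphi^o|_{y=1}&=0,\\
\bar\varphi^o_y|_{y=0}&=-\bar\eta-\e\bar\varphi^i_Y|_{Y=0},& \bar\varphi^o_y|_{y=1}&=-\bar\eta\,\Phi'(1).
\end{aligned}
\end{equation}
The Taylor remainder $R_1$ is a smooth function of $(y,z,\e)$. The coefficients of the right side of \eqref{out} vanish for $y\le y_0$, and we extend them by zero down to the wall.

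The transport equations for the labels are
\begin{gather}
Uz_X=\varphi^o_X-\e^5S,\qquad S=z_T+\{\varphi^o,z\},\label{z}\\
\partial_Tb_\pm+V\partial_Xb_\pm-\Big(\int_0^YV_X\,dY'\Big)\partial_Yb_\pm=0,\label{b}
\end{gather}
where
\[
V=\e^{-5}U(\e^3Y)-\varphi^o_y(X,\e^3Y,T)-\e\varphi^i_Y .
\]
By \eqref{U}, the first term of $V$ is a power series starting at order $\e$.

We replace \eqref{z} by the pair of equations
\begin{equation}\label{z2}
U\tilde z=\tilde\varphi^o-\e^5\partial_X^{-1}\tilde S,\qquad \bar z_T=-\e^5\partial_y\overline{z\tilde S},
\end{equation}
where $\partial_X^{-1}$ is the primitive with zero mean. The first equation gives $\overline{\varphi^o_Xz}=\e^5\overline{z\tilde S}$. The second then gives $\bar S=\bar z_T+\partial_y\overline{\varphi^o_Xz}=0$. Hence \eqref{z2} implies \eqref{z}.

Now write $\tilde\varphi^o=-A(X,T)\Phi+\e^4h$, with $\int_0^1h\Phi\,dy=0$, and put $R=\tilde R_1-\lambda_\e\partial_X^{-1}\tilde S$. By \eqref{z2}, the parts of \eqref{out} and \eqref{bc} with zero zonal mean become
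\begin{equation}\label{h}
\cL h=(\partial_X^2-\gamma\lambda)\tilde\varphi^o+\e R,\qquad h|_{y=0}=-\tilde\varphi^i|_{Y=0},\qquad h|_{y=1}=0 .
\end{equation}
Green's formula gives $\int_0^1\Phi\cL h\,dy=-h|_{y=0}$. By the Fredholm alternative, \eqref{h} is uniquely solvable for $h\perp\Phi$ exactly when
\begin{equation}\label{solv}
I(A-A_{XX})=\tilde\varphi^i|_{Y=0}-\int_0^1\Phi\big(\e R+\e^4(\partial_X^2-\gamma\lambda)h\big)dy .
\end{equation}
Moreover, \eqref{in} gives
\begin{equation}\label{wall}
\varphi^i|_{Y=0}=\int_0^\infty Y\big(I\theta+\e^6(F-\e^4\partial_X^2)\varphi^i\big)dY .
\end{equation}

\emph{Step 2: order zero.} A superscript $(l)$ denotes the coefficient of $\e^l$. We take
\[
\varphi^{o(0)}=-\eta\Phi,\qquad A^{(0)}=\tilde\eta,\qquad z^{(0)}=-\eta\Phi/U_0,
\]
and $b_\pm^{(0)}$ as above. Then \eqref{out}, \eqref{bc} and \eqref{z2} hold at order zero. We have $V^{(0)}=\eta$, and $b_\pm^{(0)}$ is annihilated by
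\[
D_0=\partial_T+\eta\partial_X-\eta_XY\partial_Y,
\]
so \eqref{b} holds as well. By \eqref{adm} and \eqref{alpha},
\[
\int_0^\infty Y\theta^{(0)}dY=\alpha_X^2M_0(\alpha)=M .
\]
Thus \eqref{solv} reduces to $\tilde\eta-\tilde\eta_{XX}=\tilde M$, which is true. Equations \eqref{in} and \eqref{h} now determine $\varphi^{i(0)}$ and $h^{(0)}$.

\emph{Step 3: order $l\ge1$.} Suppose that all coefficients of lower order have been found. The second equation of \eqref{z2}, with zero initial value, determines $\bar z^{(l)}$. The zonal mean of \eqref{out} and \eqref{bc} is then a Neumann problem for $F-\partial_y^2$, which determines $\bar\varphi^{o(l)}$.

We write dots for smooth terms which are already known. Then $V^{(l)}=A^{(l)}+\cdots$, and \eqref{b}, \eqref{solv}, \eqref{wall} give
\begin{gather}
D_0b_\pm^{(l)}+A^{(l)}\partial_Xb_\pm^{(0)}-A^{(l)}_XY\partial_Yb_\pm^{(0)}=\cdots,\label{bl}\\
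(1-\partial_X^2)A^{(l)}=\tilde\mu+\cdots,\label{Al}\\
\mu=\int_0^\infty Y\big(g'(b_+^{(0)})b_+^{(l)}-g'(b_-^{(0)})b_-^{(l)}\big)dY.\label{mu}
\end{gather}
Multiplying \eqref{bl} by $\pm Yg'(b_\pm^{(0)})$, adding and integrating, we find
\begin{equation}\label{mu2}
\mu_T+\eta\mu_X+2\eta_X\mu+A^{(l)}M_X+2A^{(l)}_XM=\cdots .
\end{equation}
After substitution of \eqref{Al}, this is a linear transport equation for $\mu$, perturbed by an operator which is bounded on every $H^s(\T)$. It has a smooth solution on $[0,T_0]$ with $\mu(0)=0$.

We define $A^{(l)}$ by \eqref{Al}, and solve \eqref{bl} along characteristics with zero initial values. The right side of \eqref{mu} then satisfies \eqref{mu2} with the same $A^{(l)}$, so it equals $\mu$ by uniqueness. Finally \eqref{in}, \eqref{h} and \eqref{z2} determine $\varphi^{i(l)}$, $h^{(l)}$ and $\tilde z^{(l)}$. The support condition on $\varphi^i$ is preserved, because every coefficient of $\theta$ vanishes where both $b_\pm^{(0)}\ge1$.

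\emph{Step 4: truncation.} We truncate all the series at an order $n'$. To extend the labels to $\overline\Omega$, we compose them with smooth nondecreasing functions. For $b_\pm$ we use a function which is the identity on $(-\infty,2]$ and constant on $[3,\infty)$, and we extend by that constant to $Y\ge Y_*$. For $b_0$ we use a function which is constant on $(-\infty,y_0/2]$ and the identity on $[3y_0/4,\infty)$, and we extend by that constant to $y\le y_0/4$. These compositions do not change $G_j(b_j)$, and they multiply the transport residuals by smooth bounded factors.

By Taylor's formula, the equations and boundary conditions hold up to errors $O(\e^{n'-d})$, with any fixed number of derivatives, where $d$ does not depend on $n'$. Let $\varphi^a$ be the exact solution of \eqref{S2} with $\omega=\omega^a$. By the elliptic estimates it differs from the truncated $\varphi^o+\e^4\varphi^i$ by $O(\e^{n'-d})$ in $C^3(\overline\Omega\times[0,T_0])$. For large $n'$, statements (i)--(iii) follow from the leading terms in Step 2.
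\end{proof}

\section{Justification of the model}\label{SecJust}

A direct energy estimate for the error would give a growth rate which is a negative power of $\e$. We obtain a bounded rate by combining the energy with a weighted momentum. Unmarked integrals are taken over $\Omega$, and we write
\[
\fa(f)=\int\big(\e^4f_X^2+f_y^2+Ff^2\big).
\]

\subsection{A coercivity estimate}

For $f\in H^1(\Omega)$ vanishing on both walls, define
\[
E[f](X)=\int_0^1\big(f_y^2+(F-\lambda)f^2\big)dy\ \ge0,\qquad
\|f\|_*^2=\e^4\int(f^2+f_X^2)+\int_\T E[f]\,dX .
\]

\begin{lemma}\label{Lem}
For such $f$ we have
\begin{gather}
\|f\|_*^2\lesssim\fa(f)-\int\lambda_\e f^2,\label{L1}\\
\e^4\int f_y^2+\e\int_{\{Y\le Y_*\}}f_y^2+\e^{-5}\int_{\{Y\le Y_*\}}f^2\lesssim\|f\|_*^2,\label{L2}
\end{gather}
where all integrals are with respect to $dX\,dy$.
\end{lemma}

\begin{proof}
For each $X$ write $f=\rho\Phi+f^\perp$, with $f^\perp\perp\Phi$ in $L^2(0,1)$. Zero is the lowest eigenvalue of $\cL$ and is simple, so $\|f^\perp\|^2_{H^1(0,1)}\lesssim E[f]$. It follows that
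\[
\int_0^1f^2dy\lesssim\int_0^1\lambda f^2dy+E[f].
\]
The right side of \eqref{L1} equals $\e^4\int(f_X^2+\gamma\lambda f^2)+\int_\T E[f]\,dX$, which proves \eqref{L1}.

Next, $\rho^2\lesssim\int_0^1f^2dy$, and
\[
\int_0^1f_y^2dy\lesssim\rho^2+E[f],\qquad \int_0^{\e^3Y_*}f_y^2dy\lesssim\e^3\rho^2+E[f].
\]
These inequalities bound the first two terms of \eqref{L2}. The third is bounded by the second, by Poincar\'e's inequality on $(0,\e^3Y_*)$.
\end{proof}

\subsection{Proof of Theorem \ref{Th1}}

\emph{Step 1: the error equations.} Take the approximate solution of Proposition \ref{Prop}, with $n$ to be fixed at the end, and set $\omega_0^\e=\omega^a(0)$. Let $(\varphi,\omega)$ be a solution as in the theorem. Let $B_j$ solve the transport equation \eqref{S1} with $B_j(0)=b_j(0)$. The function $\omega-\sum_jG_j(B_j)$ is also transported, so it stays bounded by $\e^n$. Put
\[
w=\varphi-\varphi^a,\qquad r=\omega-\omega^a,\qquad e_j=B_j-b_j .
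\]
Then $\cA w=-r$, with $w_X=0$ and $\bar w_y=0$ on the walls, and
\begin{align}
De_j+\{w,e_j\}&=-\{w,b_j\}-Db_j,\label{e}\\
Dr+\{w,r\}&=-\{w,\omega^a\}-D\omega^a.\label{r}
\end{align}
Initially $e_j=0$ and $\|w\|_{C^1}\lesssim\e^{n-d}$. We work on the largest interval $[0,T_1]\subset[0,T_0]$ on which
\begin{equation}\label{boot}
\|\nabla w\|_{L^2}\le\e^{n/2},\qquad \nabla=(\partial_X,\partial_y).
\end{equation}

The velocity field on the left of \eqref{e} is divergence free and tangent to the walls. Hence, for $2\le p\le\infty$,
\[
\sum_j\|e_j\|_{L^p}+\|r\|_{L^p}\lesssim\e^{-d}\Big(\sup_{[0,T_1]}\|\nabla w\|_{L^p}+\e^n\Big).
\]
The elliptic and Sobolev estimates give $\|\nabla w\|_{L^4}\lesssim\e^{-d}\|r\|_{L^2}$ and $\|w\|_{C^1}\lesssim\e^{-d}\|r\|_{L^4}$. Taking $p=2,4,\infty$ in turn, we obtain
\begin{equation}\label{sup}
\sum_j\|e_j\|_{L^\infty}+\|r\|_{L^\infty}+\|w\|_{C^1}\lesssim\e^{n/2-d}.
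\end{equation}

We write $\doteq$ for equality up to $O(\e^{3n/2-d})$. By \eqref{sup}, this notation discards all terms which are cubic in $(e_j,r,w,\nabla w)$ with coefficients $O(\e^{-d})$. It also discards the product of any one of these quantities with a term $O(\e^{n-d})$.

\emph{Step 2: displacements and the weight.} On $\Omega_j$ we have $\partial_yb_j\gtrsim1$, and we define
\[
p_j=G_j'(b_j)\,\partial_yb_j,\qquad \xi_j=-\frac{e_j}{\partial_yb_j},\qquad s_j=-\frac{\partial_Xb_j}{\partial_yb_j},\qquad \tau_j=-\frac{\partial_Tb_j}{\partial_yb_j}.
\]
Thus $p_j$ is a potential vorticity gradient, and $\xi_j$ is the linearised displacement of the level lines of $b_j$. Since $G_j'(b_j)=0$ outside $\Omega_j$, we extend by zero every expression containing the factor $p_j$. Taylor's formula and the bound on $Db_j$ give
\begin{equation}\label{lin}
r=-\sum_jp_j\xi_j+O(\e^{n-d}),\qquad v-s_ju=\tau_j+O(\e^n),\qquad \omega^a_X=-\sum_jp_js_j .
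\end{equation}
By Proposition \ref{Prop}, $|p_j|\lesssim\e^{-5}$ and $|u_X|+|u_T|\lesssim1$ on each $\Omega_j$, and
\begin{equation}\label{sizes}
\begin{aligned}
p_0&\ge0,&\quad |s_0|+|\tau_0|&\lesssim\e^5,&\quad |u_y|&\lesssim\e^{-5}&&\quad\text{on }\Omega_0,\\
\mp p_\pm&\ge0,& |s_\pm|+|\tau_\pm|&\lesssim\e^3,& |u_y|&\lesssim\e^{-3}&&\quad\text{on }\Omega_\pm .
\end{aligned}
\end{equation}

By \eqref{adm} there is $\chi_0\in C^\infty(\T)$ which equals $\mp1$ on a neighbourhood of $\{f_\pm\le1\}$. Put $\chi(X,T)=\chi_0(\alpha(X,T))$. On $\Omega_\pm$ we have $f_\pm(\alpha)\le1+O(\e)$, so $\chi=\mp1$ there. Our weight is
\[
\Lambda=u+K\chi,
\]
where $K\ge2\|\eta\|_{L^\infty}+2$ is a constant to be chosen. For small $\e$, the weight is comparable to $\e^{-5}$ on $\Omega_0$, and $\mp\Lambda\ge K/2$ on $\Omega_\pm$. Therefore
\begin{equation}\label{weight}
\Lambda p_j\ge|p_j|,\qquad \frac{p_0}{\Lambda}=\lambda_\e+O(\e^5),\qquad 0\le\frac{p_\pm}{\Lambda}\le\frac{C_1}{K}\,\e^{-5},
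\end{equation}
with $C_1$ independent of $K$. The second relation follows from $Q'=\lambda_\e U$. It holds on all of $\Omega$, because $\lambda=O(\e^5)$ outside $\Omega_0$.

\emph{Step 3: the functional.} Put $\zeta_j=\xi_j-\tilde w/\Lambda$ on $\Omega_j$, and define
\[
\cH=\sum_j\int\Lambda p_j\xi_j^2-\fa(\tilde w)+\fa(\bar w),\qquad
N^2=\sum_j\int\Lambda p_j\zeta_j^2+\|\tilde w\|_*^2+\fa(\bar w).
\]
We have the identity
\begin{equation}\label{square}
\Lambda p_j\xi_j^2=\Lambda p_j\zeta_j^2+2p_j\xi_j\tilde w-\frac{p_j}{\Lambda}\tilde w^2 .
\end{equation}
Since $\fa(\tilde w)=-\int r\tilde w\doteq\sum_j\int p_j\xi_j\tilde w$, it follows that
\[
\cH\doteq\sum_j\int\Lambda p_j\zeta_j^2+\fa(\tilde w)-\sum_j\int\frac{p_j}{\Lambda}\tilde w^2+\fa(\bar w).
\]
By \eqref{weight} and \eqref{L2},
\[
\sum_j\int\frac{p_j}{\Lambda}\tilde w^2\le\int\lambda_\e\tilde w^2+\Big(\frac{C_2}{K}+O(\e)\Big)\|\tilde w\|_*^2,
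\]
with $C_2$ independent of $K$. We now fix $K$ so large that, by \eqref{L1},
\begin{equation}\label{coer}
N^2\lesssim\cH+O(\e^{3n/2-d})
\end{equation}
for small $\e$.

Lemma \ref{Lem}, \eqref{sizes} and \eqref{weight} also give
\begin{equation}\label{aux}
\int|p_j|\xi_j^2\lesssim N^2,\qquad
\int|p_j|(s_j^2+\tau_j^2)(\tilde w_y^2+\bar w_y^2)\lesssim N^2,\qquad
\int\Lambda p_js_j^2\bar w_y^2\lesssim N^2 .
\end{equation}
For the first bound, note that $|p_j|/\Lambda^2$ is $O(\e^5)$ on $\Omega_0$ and $O(\e^{-5})$ on $\Omega_\pm$. For the second, $|p_j|(s_j^2+\tau_j^2)$ is $O(\e^5)$ on $\Omega_0$ and $O(\e)$ on $\Omega_\pm$. For the third, $\Lambda p_js_j^2=O(1)$.

\emph{Step 4: the time derivative.} Put $\sigma_j=u_X+s_ju_y$, which is $O(1)$ on $\Omega_j$. Since $u_X+v_y=0$,
\[
D(\partial_yb_j)=\sigma_j\,\partial_yb_j+O(\e^n).
\]
Also $\{w,b_j\}=(w_X+s_jw_y)\partial_yb_j$. The integrand $\Lambda p_j\xi_j^2$ is the product of $e_j^2$ and the smooth function $\Lambda G_j'(b_j)/\partial_yb_j$. Differentiating it along the exact flow and using \eqref{e}, we find
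\begin{equation}\label{d1}
\frac12\frac{d}{dT}\int\Lambda p_j\xi_j^2\doteq\int\Lambda p_j\xi_j(w_X+s_jw_y)+\frac12\int p_j\xi_j^2(D\Lambda-\Lambda\sigma_j).
\end{equation}
By \eqref{lin} and \eqref{sizes}, on $\Omega_j$ we have
\begin{equation}\label{d2}
D\Lambda-\Lambda\sigma_j=u_T+(v-s_ju)u_y+K(\chi_T+u\chi_X-\chi\sigma_j)=K\chi_X\Lambda+O(1).
\end{equation}

For $f=\tilde w$ or $f=\bar w$, equation \eqref{r} and an integration by parts give
\begin{equation}\label{d3}
\frac12\frac{d}{dT}\fa(f)=-\int fr_T\doteq\sum_j\int p_j\xi_j(uf_X+vf_y)+\int f\{w,\omega^a\}.
\end{equation}
Whenever $f_X=0$ on the walls, we have $\int f\{f,\omega^a\}=0$. Applying this to $\tilde w$ and to $w$, we obtain
\begin{equation}\label{d4}
\int\tilde w\{w,\omega^a\}=-\int\bar w\{w,\omega^a\}=\sum_j\int p_js_j\tilde w\bar w_y .
\end{equation}

We combine \eqref{d1}--\eqref{d4}, using $\Lambda s_j-v=K\chi s_j-\tau_j+O(\e^n)$. The result is
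\begin{equation}\label{dH}
\frac12\frac{d\cH}{dT}\doteq KJ+\sum_j\int\Big(p_j\xi_j(K\chi s_j-\tau_j)(\tilde w_y-\bar w_y)+2\Lambda p_j\zeta_js_j\bar w_y+O(1)\,p_j\xi_j^2\Big),
\end{equation}
where
\[
J=\sum_j\int\Big(\chi p_j\xi_j\tilde w_X+\frac12\chi_X\Lambda p_j\xi_j^2\Big).
\]
The sum in \eqref{dH} is $O(N^2)$, by \eqref{aux} and the Cauchy--Schwarz inequality.

The two terms of $J$ are not separately $O(N^2)$, but their large parts cancel. By \eqref{square},
\[
J=\sum_j\int p_j\xi_j(\chi\tilde w)_X+\frac12\sum_j\int\chi_X\Big(\Lambda p_j\zeta_j^2-\frac{p_j}{\Lambda}\tilde w^2\Big).
\]
The function $(\chi\tilde w)_X$ has zero zonal mean and vanishes on the walls. By \eqref{lin} we may therefore replace $\sum_jp_j\xi_j$ by $\cA\tilde w$ in the first term and integrate by parts. This gives
\begin{align*}
J\doteq{}&\e^4\int\Big(\frac32\chi_X\tilde w_X^2+\chi_{XX}\tilde w\tilde w_X\Big)+\frac12\int_\T\chi_XE[\tilde w]\,dX\\
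&+\frac12\sum_j\int\chi_X\Lambda p_j\zeta_j^2+\frac12\int\chi_X\Big(\lambda-\sum_j\frac{p_j}{\Lambda}\Big)\tilde w^2 .
\end{align*}
Here $E[\tilde w]\ge0$ for every $X$, and $\lambda-p_0/\Lambda=O(\e^4)$. The terms with $p_\pm/\Lambda$ are controlled by \eqref{L2}. Hence every term on the right is $O(N^2)$, and we have proved that
\begin{equation}\label{gron}
\frac{d\cH}{dT}\lesssim N^2+\e^{3n/2-d}.
\end{equation}

\emph{Step 5: conclusion.} We have $\cH(0)\doteq0$. By \eqref{coer}, \eqref{gron} and Gronwall's inequality, $N^2\lesssim\e^{3n/2-d}$ on $[0,T_1]$. By \eqref{L2},
\[
\|\nabla w\|_{L^2}\lesssim\e^{-2}N\lesssim\e^{3n/4-d}.
\]
Since $d$ is independent of $n$, we can fix $n$ so that $3n/4-d>n/2$ here and $n/2-d\ge1$ in \eqref{sup}. For small $\e$ the inequality \eqref{boot} is then strict on $[0,T_1]$, so $T_1=T_0$. Estimate \eqref{main} follows from \eqref{sup} and Proposition \ref{Prop}(i). \qed

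\subsection{Proof of Theorem \ref{Th2}}

It is enough to approximate $\eta$, in the relevant norm, by smooth solutions $\eta^l$ on $[0,T_0]$ with admissible initial momenta $M^l_0$. Indeed, the basic current does not depend on $l$. We may therefore apply Theorem \ref{Th1} to $\eta^l$, and let $l=l(\e)$ tend to infinity so slowly that $\e$ is below the threshold for $\eta^l$ and the right side of \eqref{main} tends to zero.

(a) We may assume $s\le2$. Admissible functions are dense in $L^2$, hence in $H^{s-2}$. Choose admissible $M_0^l\to M_0$ in $H^{s-2}$. The corresponding initial values converge in $H^s$. By (F1), $\eta^l\to\eta$ in $C([0,T_0];H^s)$, and so in $C([0,T_0];C^1)$.

(b) Let $M_0^l$ be the convolution of $M_0$ with the heat kernel at time $1/l$. It is smooth and has no zeros, so it is admissible. By \eqref{alpha} the momentum $M^l$ keeps its sign, and its mean is conserved. Thus $\|M^l\|_{L^1}$ is constant in $T$ and $l$.

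It follows that $\eta^l$ is bounded in $W^{1,\infty}$ and $\eta^l_{XX}$ in $L^1$. The solutions are global by (F1), and $\eta^l_T$ is bounded in $L^\infty$ by \eqref{CHn}. A subsequence converges uniformly on $\T\times[0,T_0]$. The inequality $\|f_X\|_{L^2}^2\le\|f\|_{L^\infty}\|f_{XX}\|_{L^1}$ and the Lipschitz bound give convergence in $C([0,T_0];W^{1,p})$ for every $p<\infty$. The limit solves \eqref{CHn} and has bounded momentum, so it equals $\eta$ by (F2). \qed

\section{Other models: BBM, KdV and Degasperis--Procesi}\label{SecOther}

We now fix $\kappa\ne0$ and consider waves which are long and small on the scale of \eqref{CH}. Let $\delta$ be a second small parameter. The period $L$ may depend on $\delta$. We consider two kinds of families of smooth $L$-periodic functions $\hat\eta$, with constants $C_j$ and $T_2$ independent of $\delta$.

In the first kind, $\hat\eta$ solves either the BBM equation \cite{BBM} or the KdV equation,
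\begin{equation}\label{BBM}
\hat\eta_T-\hat\eta_{XXT}+\kappa\hat\eta_X+3\hat\eta\hat\eta_X=0,\qquad
\hat\eta_T+\kappa\hat\eta_X+\kappa\hat\eta_{XXX}+3\hat\eta\hat\eta_X=0 .
\end{equation}
We assume the usual scaling $|\partial_X^j\hat\eta|\le C_j\delta^{2+j}$, $j\ge0$, for $0\le T\le T_2\delta^{-3}$.

In the second kind, $W(x,t)$ solves the DP equation \cite{DP},
\begin{equation}\label{DP}
W_t-W_{xxt}+\tfrac98\kappa W_x+4WW_x-3W_xW_{xx}-WW_{xxx}=0,
\end{equation}
and we put
\begin{equation}\label{Kod}
\hat\eta=P+\tfrac16P_{XX},\qquad P(X,T)=\tfrac43W\Big(\frac{X+\kappa T/8}{\ell},\frac T\ell\Big),\qquad \ell^2=\tfrac89 .
\end{equation}
We assume the moderate-amplitude scaling of \cite{CL}, namely $|\partial_X^jP|\le C_j\delta^{1+j}$, $j\ge0$, for $0\le T\le T_2\delta^{-2}$. Near-identity transformations such as \eqref{Kod} are familiar from water wave theory \cite{CL,DGH}.

\begin{theorem}\label{Th3}
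Let $\nu=7$ for a family of the first kind, and $\nu=6$ for a family of the second kind. For each small $\delta$ and all $\e<\e_0(\delta)$ there is a smooth solution $\psi=\Psi+\e^5\varphi$ of \eqref{QG} such that
\[
L^{-1/2}\|\varphi+\hat\eta\Phi\|_{H^1(\Omega)}\le C\delta^\nu T+C_\delta\,\e
\]
on the stated time interval. The constant $C$ is independent of $\delta$, $\e$ and $L$.
\end{theorem}

\begin{proof}
Let $\mathcal R$ be the left side of \eqref{CH} evaluated at $\hat\eta$. We first show that $\mathcal R=O(\delta^\nu)$ uniformly. For BBM, $\mathcal R=-2\hat\eta_X\hat\eta_{XX}-\hat\eta\hat\eta_{XXX}$. For KdV there are the additional terms $\kappa\partial_X^5\hat\eta+3(\hat\eta\hat\eta_X)_{XX}$. All of these are $O(\delta^7)$.

For DP, equations \eqref{DP} and \eqref{Kod} give
\[
P_T+\partial_X\Big(-\tfrac18\kappa P+\tfrac38P^2+\tfrac98(1-\ell^2\partial_X^2)^{-1}(\kappa P+P^2)\Big)=0 .
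\]
The operator $(1-\ell^2\partial_X^2)^{-1}$ has norm one on $L^\infty$, and it equals $1+\ell^2\partial_X^2+\ell^4\partial_X^4(1-\ell^2\partial_X^2)^{-1}$. Therefore
\[
P_T+\partial_X\Big(\kappa P+\tfrac32P^2+(\kappa P+P^2)_{XX}\Big)=O(\delta^6),
\]
where the bound also holds for the $X$-derivatives of the remainder. We apply $1+\frac16\partial_X^2$ and use the identity
\[
\tfrac32\big(P^2+\tfrac16(P^2)_{XX}\big)=\tfrac32\hat\eta^2+\tfrac12P_X^2-\tfrac1{24}P_{XX}^2 .
\]
This yields
\[
\hat\eta_T+\partial_X\Big(\kappa\hat\eta+\tfrac32\hat\eta^2+\tfrac12\hat\eta_X^2+(\kappa\hat\eta+\hat\eta^2)_{XX}\Big)=O(\delta^6).
\]
The same expansion of the inverse operator, with $\ell=1$, shows that the left side agrees with that of \eqref{CHn} up to $O(\delta^6)$. Applying $1-\partial_X^2$ gives $\mathcal R=O(\delta^6)$.

Now let $\eta$ solve \eqref{CH} with $\eta(0)=\hat\eta(0)$. Its initial momentum is $\kappa/2+O(\delta)$, which has no zeros. So the momentum is admissible, and $\eta$ is global, as in the proof of Theorem \ref{Th2}(b). Put $e=\eta-\hat\eta$. Subtracting the two equations, multiplying by $e$ and integrating by parts, we get
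\[
\frac12\frac d{dT}\|e\|_{H^1(\T)}^2=-\int_\T\Big(\tfrac32\hat\eta_Xe^2+\hat\eta_{XX}ee_X+\tfrac12\hat\eta_Xe_X^2+\mathcal Re\Big)dX .
\]
In both scalings, the time integral of $\|\hat\eta_X\|_{W^{1,\infty}}$ is bounded independently of $\delta$. Gronwall's inequality gives $L^{-1/2}\|e\|_{H^1}\le C\delta^\nu T$. It remains to apply Theorem \ref{Th1} to $\eta$.
\end{proof}

\section{Conclusions}

We have shown that the CH equation governs long Rossby waves which are nearly stationary on an eastward current and interact with a thin layer of potential vorticity at a wall. This confirms the suggestion of Henry and Ivanov \cite{HI}. The operator $1-\partial_X^2$ comes from the resonant Rossby mode, and its length scale is set by the detuning of the current. The nonlinear terms come from the transport of the first moment of the layer. No term of the equation is a small correction, so peakons and the approach to wave breaking are realised as limits of actual flows. The BBM, KdV and DP equations hold in long-wave subregimes, with explicit coefficients and error bounds.

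The results concern the quasi-geostrophic equation in a periodic channel, the tuned currents \eqref{U}, and prepared initial data. We have not tried to optimise the exponents in \eqref{scale}. We make no claim about the flow after the breaking time, and it would be interesting to know which continuation of the CH solution, if any, it selects. Whether the DP equation also arises as an exact limit for Rossby waves remains open.

\end{document}
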